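\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{The equivariant genera of two-bridge knots, by counting saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirasawa, Hiura and Sakuma determined the equivariant genus of every marked
strongly invertible two-bridge knot, using an equivariant disjointness theorem
and sutured manifolds. We give a short elementary proof. The level curves of any
invariant Seifert surface trace a walk in the tree of even continued fractions,
and Euler's formula bounds the length of this walk by the genus. The shortest
walks are realized by surfaces given by one explicit equation.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{strong inversion} of a knot $K\subset S^3$ is a smooth involution $h$
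preserving $K$ whose fixed set, the \emph{axis}, is an unknotted circle meeting
$K$ in two points. These points cut the axis into two \emph{half-axes}. For a
half-axis $\delta$, the \emph{equivariant genus} $g(K,h,\delta)$ is the least
genus of an $h$-invariant Seifert surface that meets the axis exactly in $\delta$.

Every nontrivial two-bridge knot is $K=K(q/p)$ with $p$ odd, $q$ even and
$0<|q|<p$. There is a unique expansion
\[
q/p=[2a_1,2b_1,\dots,2a_n,2b_n]=1/(2a_1-1/(2b_1-\dots-1/(2b_n)\cdots))
\]
with nonzero integers $a_i,b_i$, and $g(K)=n$; see \cite{HT}. Draw $K$ as the
$4$-braid
\[
\sigma_2^{2a_1}(\sigma_1\sigma_3)^{b_1}\cdots\sigma_2^{2a_n}(\sigma_1\sigma_3)^{b_n},
\]
running upward. Close it at the bottom by caps joining strands $1,2$ and $3,4$,
and at the top by nested caps joining $2,3$ and $1,4$. The half-turn $h=h_{q/p}$
about the vertical line between strands $2$ and $3$ is a strong inversion. Let
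$\tau=\tau_{q/p}$ be the short half-axis between the two top caps, and let
$\tau^c$ be the other half-axis.

The strong inversions of $K$ are classified up to equivalence in
\cite[Propositions 3.1 and 3.6]{S}; see also \cite[Section 2]{HHS1}. If $|q|=p-1$,
then $K$ is a torus knot and $h$ is the only one. Otherwise $K$ is hyperbolic and
there is exactly one more. If $q^2\not\equiv1\pmod p$, it is $h_{q'/p}$, where
$q'/p=[2b_n,2a_n,\dots,2b_1,2a_1]$. If $q^2\equiv1\pmod p$, that is, if the
expansion is a palindrome, it is called the \emph{exceptional} inversion $h'$.

\begin{theorem}[Hirasawa--Hiura--Sakuma]
With this notation:
\begin{enumerate}
\item[(a)] $g(K,h,\tau)=\sum_{i=1}^n|a_i|$;
\item[(b)] $g(K,h,\tau^c)=\sum_{i=1}^n\min(|b_i|,2)=n+\#\{i:|b_i|>1\}$;
\item[(c)] if $K$ is hyperbolic and $q^2\equiv 1\pmod p$, then
$g(K,h',\delta)=n$ for both half-axes $\delta$ of $h'$.
\end{enumerate}
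\end{theorem}

This is the whole of \cite[Theorem 2.4]{HHS2}. Indeed, (a) and (b) applied to
$q'/p$ give the two genera $\sum|b_i|$ and $n+\#\{i:|a_i|>1\}$ of $h_{q'/p}$. For a
torus knot all $|a_i|=|b_i|=1$, so both genera equal $n$.

\subsection*{Previous work}
Fibered knots and some infinite families were treated in \cite{HHS1} and in
Hiura's thesis. For those families, the results and methods of Hatcher and
Thurston \cite{HT} were applied to quotient surfaces in $S^3/h$, which left other
cases open \cite[Section 4]{HHS1}.

The general proof in \cite{HHS2} rests on one of the main theorems of the
companion paper, \cite[Theorem 1.4]{HHS1}. It says that, given disjoint minimal
genus Seifert surfaces $F$ and $h(F)$, some invariant surface of least genus is
disjoint from both. The two sutured manifolds bounded by $F\cup h(F)$ are then
decomposed equivariantly along product discs, and a separate estimate is proved in
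the quotient of each kind of piece. The upper bounds come from several
constructions given by pictures. I know of no other proof; recent papers on real
Floer homology \cite{BGX,X} refer to the work of these authors for equivariant
Seifert genera.

\subsection*{What is new}
The theorem is not new; the proof is. It uses no disjointness theorem, no sutured
manifolds and no classification of incompressible surfaces. The lower bound
applies directly to any invariant surface in general position, with no
compression or minimization. Saddles come in symmetric pairs, a pair can change
the slope of the level curves only slightly (Lemma~\ref{step}), and each change
but at most one costs a unit of genus (Lemma~\ref{euler}). All the upper bounds
come from the single equation \eqref{movie}.

The idea of following the slopes of level curves is due to Hatcher and Thurston
\cite{HT}. The count in (a) resembles that of Bredon and Wood \cite{BW} for
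one-sided surfaces in lens spaces. The classification quoted above serves only to
name the inversions, and the equality $g(K)=n$ is used only in~(c).

\section{Coordinates}

\subsection*{Slopes}
Let $\Sigma$ be the sphere obtained from $\R^2$ by identifying $z$ with $\pm z+2k$
for $k\in\Z^2$. The image $P$ of $\Z^2$ consists of four \emph{punctures}. Call the
puncture $(x,y)$ \emph{even} or \emph{odd} according to the parity of $x+y$.

A \emph{slope} is a primitive vector of $\Z^2$, taken up to sign. The lines of
slope $u$ through lattice points project to two disjoint arcs, the \emph{straight
pair} of slope $u$. We use the standard fact that any two disjoint arcs in $\Sigma$
with set of endpoints $P$ are isotopic rel $P$ to a unique straight pair (see
\cite{HT}). The slope can be read from either arc alone: it is the difference of
the endpoints of a lift to $\R^2$.

\subsection*{The tree}
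Call a slope \emph{axial} if it is $(1,0)$ mod $2$, and \emph{free} if it is $(0,1)$
mod $2$. These are the slopes of the arcs that join an even puncture to an odd one.
Let $T$ be the graph with these slopes as vertices, in which $u$ and $w$ are
adjacent if $\det(u,w)=\pm1$. Every edge has one axial end and one free end. If $u$
is one neighbour of $w$, then the neighbours of $w$ are the slopes $u+2kw$,
$k\in\Z$. We call a move from $u$ to $u\pm2w$ a \emph{turn about $w$}.

The graph $T$ has no cycles. Indeed, along a path $w_0,w_1,\dots$ without
backtracking we can choose signs so that $w_{j+1}=2k_jw_j-w_{j-1}$ with $k_j\ne0$,
and then $|\det(w_0,w_j)|$ is strictly increasing.

Put $(c_1,\dots,c_{2n})=(a_1,b_1,\dots,a_n,b_n)$ and
\begin{equation}\label{path}
v_0=(0,1),\qquad v_1=(1,0),\qquad v_{j+1}=2c_jv_j-v_{j-1}.
\end{equation}
This is a path without backtracking in $T$, ending at $v_{2n+1}=\pm(p,-q)$. The
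slope $v_j$ is free for even $j$ and axial for odd $j$.

\subsection*{The knot}
Write $S^3=B_0\cup(\Sigma\times[0,1])\cup B_1$, where the invariant balls $B_0$ and
$B_1$ contain the bottom and top caps. Choose coordinates in which the projection
sphere of the diagram meets $\Sigma$ in the boundary of the unit square, the strands
$1,2,3,4$ start at $(0,1),(0,0),(1,0),(1,1)$, and
\[
h(z)=z+(1,0).
\]
This is a half-turn of $\Sigma$ with fixed points $(\frac12,0)$ and $(\frac12,1)$.
Up to equivariant isotopy, the full twist $\sigma_2^2$ and the pair of half twists
$\sigma_1\sigma_3$ are the shears $(x,y)\mapsto(x-2y,y)$ and
$(x,y)\mapsto(x,y+2x-1)$. (The opposite convention gives the mirror image, which has
the same genera. Cone points and corners are smoothed equivariantly throughout.)

Use these shears to straighten the braid. Then $K$ meets $\Sigma\times[0,1]$ in
$P\times[0,1]$, and $h$ acts on every level by the formula above. The projection
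sphere meets each ball in a disc, which the two caps cut into two \emph{cap discs}
and a \emph{rectangle} between them. These meet the boundary of the ball in
straight pairs. Composing the shears gives the recursion \eqref{path}, so we have:
\[
\begin{array}{l|c|c}
 &\text{slope}&\text{intersection with the axis}\\ \hline
\text{cap discs in }B_0& v_0&\emptyset\\
\text{rectangle in }B_0& v_1&\tau^c\cap B_0\\
\text{rectangle in }B_1& v_{2n}&\tau\\
\text{cap discs in }B_1& v_{2n+1}&\tau^c\cap B_1
\end{array}
\]
Since $v_0$ is free and $v_{2n+1}$ is axial, we can orient $K$ so that it ascends
through the even punctures and descends through the odd ones.

\section{The lower bounds}

Let $S$ be any invariant Seifert surface, of genus $g$, that meets the axis in
$\delta\in\{\tau,\tau^c\}$.

Extend the height on $\Sigma\times[0,1]$ to an invariant function $f$ on $S^3$ whose
levels in $B_0$ and $B_1$ are concentric spheres, with one critical point on each
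cap. The south pole lies on $\tau^c$ and the north pole on $\tau$. The two minima of
$K$ are exchanged by $h$. The two maxima are the ends of $\delta$, and we put them at
the same height. From now on \emph{level} means a level strictly between the minima
and the maxima. Each level is a copy of $(\Sigma,P,h)$ which meets $\tau^c$ twice and
misses $\tau$.

Rotate $S$ about $K$ near one minimum, and symmetrically near the other, so that $S$
leaves $K$ upward at both. In our range of heights, $f|_S$ now has no critical point
near $K\cup\delta$. Since $h$ acts freely on $S-\delta$, a small equivariant
perturbation makes each critical level contain exactly two critical points,
nondegenerate and exchanged by $h$.

A regular level meets $S$ in two arcs and some circles. Since $S$ is oriented, each
arc joins an ascending strand of $K$ to a descending one. So the arcs have a slope,
which is a vertex of $T$. It can change only at a pair of saddles. Let
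$t_1<\dots<t_m$ be the heights at which it does change, and let $u_0,\dots,u_m$ be its
successive values. We call this sequence the \emph{walk}, and each passage
$u_{r-1}\to u_r$ a \emph{step}.

\begin{lemma}\label{ends}
We have $u_0=v_0$. If $\delta=\tau^c$, then $u_m=v_{2n+1}$. If $\delta=\tau$, then
$u_m$ is equal or adjacent to $v_{2n+1}$.
\end{lemma}

\begin{proof}
At the extrema of $K$ the surface $S$ is not horizontal; at the maxima this is
because $S$ contains $\delta$. So in local coordinates $K$ is a parabola in a vertical
plane, and $S$ is its inside or its outside in that plane. Consider a short
horizontal chord of the parabola. It has slope $v_0$ at a minimum and $v_{2n+1}$ at a
maximum.

At the minima $S$ is the inside, so the chord is a level arc of $S$. The same holds
at the maxima if $\delta=\tau^c$, which descends from them. If $\delta=\tau$, then $S$
is the outside, so the interior of the chord misses the pair of arcs of slope $u_m$.
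After straightening that pair, a lift of the chord lies between two consecutive
lines of slope $u_m$. Hence $|\det(u_m,v_{2n+1})|\le1$.
\end{proof}

\begin{lemma}\label{step}
Every step is an edge of $T$ or a turn. Moreover, one component $X_r$ of
$S\cap f^{-1}(t_r)$ contains all four punctures and both saddles.
\end{lemma}

\begin{proof}
Pass the two saddles at height $t_r$ one at a time, and let $L$ be the intermediate
system of curves. It is oriented like the regular levels, so its slope $w$ is a
vertex of $T$. The levels just below and just above $t_r$ are obtained from $L$ by
surgery along bands $\beta$ and $\beta'$ respectively, and these bands are disjoint.
A band that does not join the two arcs of $L$ leaves one of them untouched, so it
does not change the slope.

Choose integral coordinates with $w=(0,1)$, and straighten the arcs of $L$. Cutting
$\Sigma$ along them gives the annulus $[0,1]\times\R/2\Z$. If $\beta$ joins the two
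arcs, its core lifts to an arc in $[0,1]\times\R$ from $(0,y_0)$ to $(1,y_1)$, with
$y_0,y_1\notin\Z$. The surgery creates an arc with a lift from
$(0,\lfloor y_0\rfloor)$ to $(1,\lfloor y_1\rfloor)$. So
\[
u_{r-1}=(1,k),\qquad k=\lfloor y_1\rfloor-\lfloor y_0\rfloor,
\]
which is adjacent to $w$. The same applies to $\beta'$ and $u_r$. Thus if only one
band joins the two arcs, the step is an edge.

Suppose both do. By disjointness, a lift of $\beta'$ lies between two consecutive
lifts of $\beta$, so its ends satisfy $y_i<y_i'<y_i+2$ for $i=0,1$. Then
$\lfloor y_i'\rfloor-\lfloor y_i\rfloor\in\{0,1,2\}$, and so $u_r=(1,k')$ with
$|k'-k|\le2$. As $u_{r-1}$ and $u_r$ are distinct neighbours of $w$ in $T$, we get
$k'=k\pm2$. This is a turn about $w$.

In either case some band joins the two arcs of $L$. So one component of the critical
level contains $P$ and a saddle. That component is $h$-invariant, so it contains the
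other saddle too.
\end{proof}

\begin{lemma}\label{sym}
If $\delta=\tau$, every $u_r$ is free. If $\delta=\tau^c$, every step that starts at a
free slope is an edge.
\end{lemma}

\begin{proof}
The involution $h$ permutes the two arcs of a regular level, and it acts on $P$ by
adding $(1,0)$. If the slope is axial, $h$ therefore reverses each arc and fixes a
point of it. This is impossible when $\delta=\tau$, since $\tau$ misses the level.

If the slope is free, $h$ exchanges the arcs, so they miss the axis. When
$\delta=\tau^c$, a point of the axis then lies on a level circle $C$ of $S$. The
half-turn $h$ about this point preserves $C$ and exchanges its two sides. So $C$
separates the two arcs, and no band can join them. The first saddle of the next pair
therefore does not change the slope. By the proof of Lemma~\ref{step}, a step from
this level is an edge.
\end{proof}

\begin{lemma}\label{length}
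If $\delta=\tau$, then $m\ge\sum|a_i|$. If $\delta=\tau^c$, then
$m\ge1+\sum\min(|b_i|,2)$.
\end{lemma}

\begin{proof}
Fix $1\le j\le2n$, and suppose the walk does not visit $v_j$. Since $T$ has no cycles,
the neighbours $v_{j-1}-2kv_j$ of $v_j$ lie in distinct components of $T-v_j$, which we
label by $k$. By Lemma~\ref{ends} and \eqref{path}, the walk starts in component $0$
and ends in component $c_j$. By Lemma~\ref{step}, the label changes only at turns about
$v_j$, and then by $\pm1$. Hence
\begin{center}
\emph{the walk either visits $v_j$ or makes at least $|c_j|$ turns about $v_j$.}
\end{center}

If $\delta=\tau$, the walk visits no axial slope, by Lemma~\ref{sym}. So it makes at
least $|a_i|$ turns about $v_{2i-1}$ for each $i$.

If $\delta=\tau^c$, then by Lemma~\ref{sym} each step is an edge or a turn about a free
slope. Charge an edge to its free end, and a turn to the slope about which it turns.
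The first step is charged to $v_0$. For $1\le i\le n$, the slope $v_{2i}$ is charged at
least twice if it is visited, and at least $|b_i|$ times if it is not.
\end{proof}

\begin{lemma}\label{euler}
If $\delta=\tau$, then $g\ge m$. If $\delta=\tau^c$, then $g\ge m-1$.
\end{lemma}

\begin{proof}
Each $X_r$ is a connected invariant graph with four vertices of valence $1$ and two of
valence $4$. So $\chi(X_r)=0$, and $X_r$ contains exactly one cycle. The graph
$G=K\cup X_1\cup\dots\cup X_m$ has $\chi(G)=-4m$. Call the components of $S-G$
\emph{regions}. A region that is not an open disc has $\chi\le 0$, so
\[
1-2g=\chi(S)\le-4m+\#\{\text{disc regions}\}.
\]

The graphs $X_r$ cut $K$ into $4(m-1)$ vertical segments and four segments containing
extrema. Each segment borders one region. A region that borders one vertical segment
borders another, as we see by following an arc of a regular level. So at most
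$2(m-1)+4=2m+2$ regions border $K$.

Let $D$ be a disc region that does not border $K$. Its frontier is connected, so it
lies in a single $X_r$. Since $H_2(S;\Z/2)=0$, the mod $2$ boundary of $D$ is nonzero
and determines $D$. This boundary must be the unique cycle of $X_r$, and the same is
true for $h(D)$. Hence $h(D)=D$. An involution of an open disc has a fixed point, so
$D$ meets $\delta$. A component of $D\cap\delta$ is then an open arc with both ends at
height $t_r$. There is no such arc in $\tau$, and the only such arc in $\tau^c$ contains
the south pole. So there is no such region $D$ if $\delta=\tau$, and at most one if
$\delta=\tau^c$.

Thus $1-2g\le2-2m$ in the first case, and $1-2g\le3-2m$ in the second. Since $g$ is an
integer, the lemma follows.
\end{proof}

Lemmas~\ref{length} and~\ref{euler} give the lower bounds in (a) and (b).

\section{The surfaces}

\subsection*{Three blocks}
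Let $u,w$ be vectors representing adjacent vertices of $T$, and use the coordinates
$z=xu+yw$. The parity of a puncture is still that of $x+y$. Consider the equation
\begin{equation}\label{movie}
F:=(1-t)\sin\pi y+t\sin\pi\eta=0,\qquad 0\le t\le 1,
\end{equation}
where $\eta$ is one of the linear forms in the table below. The function $F$ is odd and
$2\Z^2$-periodic in $z$, so \eqref{movie} defines a subset of $\Sigma\times[0,1]$, which
we call a \emph{block}. (Up to reparametrization, it comes from Scherk's doubly periodic
surface.) Its bottom level is the straight pair of slope $u$.
\[
\begin{array}{c|c|l|c}
\text{block}&\eta&\text{top level}&\text{saddles}\\ \hline
A&y\mp2x&\text{straight pair of slope }u\pm2w&2\\
B&2x&\text{straight pair of slope $w$, and the circle }x=\frac12&2\\
C&\pm x&\text{straight pair of slope }w&1
\end{array}
\]

To check the last column, use $(y,\eta)$ as coordinates. A level of \eqref{movie} is
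singular only where $t=\frac12$ and $\sin\pi y=-\sin\pi\eta=\pm1$. There
$\partial F/\partial t\ne0$ and the Hessian in $(y,\eta)$ is indefinite, so these points
are ordinary saddles. Let $d\in\{1,2\}$ be the absolute value of the determinant of
$(x,y)\mapsto(y,\eta)$. There are $2d$ such points in $\R^2/2\Z^2$, and hence $d$ in
$\Sigma$. The zero set of $F$ is thus a smooth surface. It contains the vertical lines
over $\Z^2$, along which the quotient map folds it. So a block is an embedded surface
bounded by $P\times[0,1]$ and its two end levels.

Blocks are orientable. For $t<1$, the restriction of $F$ to the lines $x\in\Z$ is a
positive multiple of $\sin\pi y$. So away from $P$ the level curves lie in the annulus
$(0,1)\times\R/2\Z\subset\Sigma$, where $F$ is a well-defined function. Orient them as
the boundary of $\{F>0\}$ in the $(x,y)$-plane. This orients the block, and every level
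arc runs from an even puncture to an odd one.

Now stack blocks, some possibly upside down, so that their oriented end levels match.
The orientations match automatically on arcs. Close up with cap discs or a rectangle in
each of $B_0$ and $B_1$. The orientation extends over these pieces, because every cap
also joins an even puncture to an odd one. There is no closed component, because the
height has no local maximum inside the stack. The result is a Seifert surface $S$ for
$K$. If it has $s$ saddles, the stack has Euler characteristic $2-s$ and is glued to the
end pieces along four arcs. Therefore
\begin{equation}\label{genus}
2g(S)=\begin{cases}
s&\text{with cap discs at one end and a rectangle at the other,}\\
s-1&\text{with cap discs at both ends.}
\end{cases}
\end{equation}

\subsection*{Proof of (a)}
If $w$ is axial, then $h(x,y)=(x,y+1)$, and the axis is given by
$(x,y)\in\Z\times(\frac12+\Z)$. For block $A$ we have $F\circ h=-F$, and $F=\pm1$ on the
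axis. So the block is invariant and misses the axis.

Start with the cap discs in $B_0$. For each $i$, pass from $v_{2i-2}$ to $v_{2i}$ by
$|a_i|$ blocks $A$ with $w=v_{2i-1}$. Finish with the rectangle in $B_1$. The surface is
invariant and meets the axis in $\tau$. By \eqref{genus} its genus is $\sum|a_i|$, which
equals the lower bound. \qed

\subsection*{Proof of (b)}
If $w$ is free, then $h(x,y)=(x+1,y)$, and the axis is given by
$(x,y)\in(\frac12+\Z)\times\Z$. For blocks $A$ and $B$ we have $F\circ h=F$, and $F=0$ on
the axis. So these blocks are invariant and contain both strands of the axis.

Start with the rectangle in $B_0$. For each $i$, put $u=v_{2i-1}$ and $w=v_{2i}$, and pass
from $u$ to $u-2b_iw=-v_{2i+1}$ as follows. If $|b_i|=1$, use one block $A$. Otherwise use
the block $B$ for $(u,w)$, followed by the block $B$ for $(u-2b_iw,w)$ upside down. These
two blocks differ by a shear along $w$, which rotates the circle $x=\frac12$, so they give
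that circle the same orientation. Finish with the cap discs in $B_1$. The surface is
invariant and meets the axis in $\tau^c$. By \eqref{genus} its genus is
$\sum\min(|b_i|,2)$, which equals the lower bound. \qed

\subsection*{Proof of (c)}
Here $c_j=c_{2n+1-j}$. Use the coordinates $z=xv_n+yv_{n+1}$, and let $J(x,y)=(y,x)$. By
\eqref{path}, $Jv_j=v_{2n+1-j}$ for all $j$. In particular $J$ exchanges the slopes $v_0$
and $v_{2n+1}$ of the rational tangles in $B_0$ and $B_1$. So
\[
h'(z,t)=(Jz,1-t)
\]
extends to an involution of $(S^3,K)$ exchanging the two balls. It is a strong inversion.
Its half-axes are the images of the lines $y=x$ and $y=-x$ in the level $t=\frac12$.

To see that this is the exceptional inversion, consider the first homology of the double
cover branched over $K$. It is $\Z^2/\langle v_0,v_{2n+1}\rangle\cong\Z/p$, generated by
$v_1$. The lifts of $h$ act on it by $\pm1$. The lifts of $h'$ act by $\pm\lambda$, where
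$Jv_1=v_{2n}=\lambda v_1+\mu v_0$. From $\det(v_{2n},v_{2n+1})=\pm1$ we get
$\lambda q\equiv\pm1\pmod p$. As $K$ is not a torus knot, $q\not\equiv\pm1$, and so
$\lambda\not\equiv\pm1$. Thus $h'$ is not equivalent to $h$.

Take the cap discs in $B_0$, followed in $\Sigma\times[0,\frac13]$ by $n$ blocks $C$ along
$v_0,\dots,v_n$. Add the image of all this under $h'$. Fill
$\Sigma\times[\frac13,\frac23]$ with a rescaled block $C$ for $(v_n,v_{n+1})$, namely
\[
(1-t)\sin\pi y\pm t\sin\pi x=0 .
\]
For either sign this block is $h'$-invariant. Its middle level contains the half-axis
$y=\mp x$ and meets the other half-axis only at its ends. So each half-axis lies on an
invariant Seifert surface with $2n+1$ saddles, which has genus $n$ by \eqref{genus}. This
is least possible, since $g(K)=n$. \qed

\end{document}
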